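\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\HH{\mathbb H}
\def\VV{\mathbb V}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\title{Existence and uniqueness of solutions to backward stochastic equations with an arbitrary maximal monotone operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}. We show that a backward stochastic differential inclusion in a Hilbert space, in a Brownian filtration, is well posed for every maximal monotone operator, and that its Yosida approximations converge. In finite dimension the solution is always strong.

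\section{Introduction}

Let $H$ and $U$ be real separable Hilbert spaces, let $T>0$, and let $W$ be a cylindrical Wiener process in $U$ on a complete probability space $(\Omega,\cF,\P)$. We denote by $\{\cF_t\}$ the augmented filtration generated by $W$. Given a maximal monotone operator $A\subset H\times H$, we look for adapted processes $Y$ and $Z$ such that
\begin{equation}\label{e1.1}
\left\{\begin{array}{l}
-dY(t)+AY(t)\,dt\ni F(t,Y(t),Z(t))\,dt-Z(t)\,dW(t),\quad 0\le t\le T,\\[2mm]
Y(T)=\xi .
\end{array}\right.
\end{equation}
The terminal value satisfies
\begin{equation}\label{e1.2}
\xi\in L^2(\Omega,\cF_T;H),\qquad \xi\in\overline{D(A)}\quad\P\mbox{-a.s.}
\end{equation}
The driver $F\colon\Omega\times[0,T]\times H\times L_2(U,H)\to H$ is progressively measurable and, for some $L>0$,
\begin{equation}\label{e1.3}
\begin{gathered}
\E\int_0^T|F(t,0,0)|^2dt<\infty,\\
|F(t,y,z)-F(t,\bar y,\bar z)|^2\le L^2\big(|y-\bar y|^2+\|z-\bar z\|^2\big).
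\end{gathered}
\end{equation}
No further condition is imposed on $A$.

For $A=0$ equation \eqref{e1.1} was solved in \cite{PP}, and in Hilbert spaces in \cite{HP}. Reflection in a convex domain was treated in \cite{GP}. Pardoux and R\u a\c scanu \cite{PR1}, \cite{PR2} solved the equation when $A=\partial\varphi$ is the subdifferential of a convex function; see \cite{R} for later developments. R\u a\c scanu and Rotenstein \cite{RR} state as an open problem the existence of a solution for a general maximal monotone operator. The results known to us in that direction need additional structure. They concern everywhere defined continuous drifts \cite{BDHPS}, coercive operators in a Gelfand triple \cite{MR}, operators in $\R^d$ under further hypotheses \cite{NO}, \cite{GQ}, or the real line \cite{EOO}.

Here we solve this problem. The result applies, for instance, to the monotone operators of saddle functions, to nonsymmetric obstacle problems and to wave operators with multivalued damping.

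The scheme of the proof comes from the paper \cite{BDR} of Barbu, Da Prato and R\"ockner on the forward porous media equation. As there, we use the Yosida approximation,
\begin{equation}\label{e1.4}
-dY_\eps+A_\eps Y_\eps\,dt=F(t,Y_\eps,Z_\eps)\,dt-Z_\eps\,dW,\qquad Y_\eps(T)=\xi,
\end{equation}
we obtain estimates from properties of the resolvent, and we freeze the coefficient and conclude by a contraction. We also use their device of a convex Lyapunov function that vanishes on a prescribed convex set.

The difficulty is the convergence of \eqref{e1.4}. If $A=\partial\varphi$ and $\E|\varphi(\xi)|<\infty$, It\^o's formula for the regularized potential bounds $A_\eps Y_\eps$ in $L^2$. Without a potential, the energy estimate bounds only $\sqrt\eps\,A_\eps Y_\eps$. In the deterministic theory one differentiates the equation in time, and this cannot be done in \eqref{e1.4}. We approximate the data by functions of finitely many Wiener integrals with smooth integrands. This leads to a degenerate parabolic system in $L^2(\R^n;H)$, which can be differentiated in time and for which the missing bound holds. Every solution of \eqref{e1.1} is then compared with the solution of that system.

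Several ingredients are classical. The notion of solution adapts B\'enilan's integral solutions \cite{Be}, and the comparison is a doubling of variables in the manner of Kruzhkov \cite{Kr}. The angle condition in Step 3 of Lemma \ref{l3.1} goes back to \cite{BCP}. The absorption of derivatives of a degenerate coefficient in Step 2 is in the spirit of \cite{OR}. Averaging over the starting point of a diffusion is used in \cite{BM}. The deterministic finite-dimensional counterpart of Theorem \ref{t2.2}(iii) is in \cite{BB}.

The theorem is stated in \S2 and proved in \S3; some complements are collected in \S4. Our notation is as follows.

\begin{enumerate}
\item[(i)] $|\cdot|$ and $\la\cdot,\cdot\ra$ are the norm and scalar product of $H$. The space $L_2(U,H)$ of Hilbert--Schmidt operators has norm $\|\cdot\|$, and its scalar product is also written $\la\cdot,\cdot\ra$.

\item[(ii)] $L^2_W(E)$ is the space of progressively measurable elements of $L^2(\Omega\times(0,T);E)$, and $\cZ=L^2_W(L_2(U,H))$. The Banach space $\cS$ consists of the continuous adapted $H$-valued processes with $\E\sup_t|Y(t)|^2<\infty$.

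\item[(iii)] $J_\eps=(1+\eps A)^{-1}$ and $A_\eps=(1-J_\eps)/\eps$ for $\eps>0$.

\item[(iv)] A sequence of maximal monotone operators $A^k$ converges to $A$ \emph{in the sense of graphs} if each $(p,q)\in A$ is a limit of pairs $(p_k,q_k)\in A^k$. The resolvents then converge pointwise. Since $(p+\eps q,q)\in A_\eps$, we have $A_\eps\to A$ in this sense.
\end{enumerate}

\section{The main result}

A pair $(Y,Z)\in\cS\times\cZ$ is called a \emph{strong solution} of \eqref{e1.1} if there is a progressively measurable process $\eta$ with $\int_0^T|\eta|\,dt<\infty$ a.s., $\eta\in AY$ a.e.\ in $\Omega\times(0,T)$, and
\begin{equation}\label{e2.1}
Y(t)+\int_t^T\eta\,ds=\xi+\int_t^TF(s,Y,Z)\,ds-\int_t^TZ\,dW,\quad t\in[0,T].
\end{equation}
In infinite dimension a strong solution may fail to exist even for linear $A$ and deterministic data (see \S4). We therefore retain only what It\^o's formula and monotonicity say about the distance from $Y$ to a fixed point of $D(A)$.

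\begin{Definition}\label{d2.1}
A pair $(Y,Z)\in\cS\times\cZ$ is a solution of \eqref{e1.1} if $Y(T)=\xi$ and, for every $(p,q)\in A$, the process
\begin{equation}\label{e2.2}
\begin{split}
N^{p,q}(t)=|Y(t)-p|^2&-\int_0^t\Big(\|Z\|^2+2\la q-F(s,Y,Z),Y-p\ra\Big)ds\\
&-2\int_0^t\la Y-p,Z\,dW\ra
\end{split}
\end{equation}
is almost surely nondecreasing.
\end{Definition}

For a strong solution, $dN^{p,q}=2\la\eta-q,Y-p\ra\,dt\ge0$. Thus every strong solution is a solution.

\begin{Theorem}\label{t2.2}
Let $A$ be any maximal monotone operator in $H$ and assume \eqref{e1.2} and \eqref{e1.3}. Then \eqref{e1.1} has exactly one solution $(Y,Z)$, and $Y(t)\in\overline{D(A)}$ for all $t$, a.s. Moreover:
\begin{enumerate}
\item[\rm(i)] The solutions of \eqref{e1.4} converge to $(Y,Z)$ in $\cS\times\cZ$. More generally, suppose that $A^k\to A$ in the sense of graphs and $\xi_k\to\xi$ in $L^2(\Omega,\cF_T;H)$, with $\xi_k\in\overline{D(A^k)}$. Then the corresponding solutions converge to $(Y,Z)$ in $\cS\times\cZ$.

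\item[\rm(ii)] The pair $(Y,Z)$ is the limit in $\cS\times\cZ$ of strong solutions for the same operator $A$, each with $\eta\in L^2_W(H)$. Their terminal values tend to $\xi$ in $L^2(\Omega;H)$ and their drivers tend to $F(\cdot,Y,Z)$ in $L^2_W(H)$.

\item[\rm(iii)] Suppose that the convex hull of $D(A)$ has an interior point relative to its closed affine hull, as is always the case when $\dim H<\infty$. Then $(Y,Z)$ is a strong solution and $\E\int_0^T|\eta|\,dt<\infty$.
\end{enumerate}
\end{Theorem}

The main estimate is Lemma \ref{l3.1}, and Lemma \ref{l3.3} transfers it to the stochastic equation. Part (iii) is obtained with a Lyapunov function.

\section{Proof of Theorem \ref{t2.2}}

We use the following facts from \cite[Chapter II]{Br}. The map $J_\eps$ is nonexpansive, $A_\eps$ is maximal monotone and $1/\eps$-Lipschitz, and $(J_\eps p,A_\eps p)\in A$. If $(p,q)\in A$, then $|A_\eps p|\le|q|$. The set $\overline{D(A)}$ is convex and $J_\eps p\to p$ on it. If $0\in A0$, the pointwise realization of $A$ in an $H$-valued $L^2$ space is maximal monotone, so its graph is closed for the strong $\times$ weak topology.

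Backward equations with Lipschitz coefficients, such as \eqref{e1.4}, have a unique strong solution in $\cS\times\cZ$; see \cite{PP}, \cite{HP}.

Finally, let $\Phi\colon H\to\R$ be convex with Lipschitz gradient and let $Y$ be a continuous semimartingale. Then
\begin{equation}\label{e3.1}
\Phi(Y(t))-\Phi(Y(s))\ge\int_s^t\la D\Phi(Y),dY\ra,\quad s\le t.
\end{equation}
This follows by summing the subgradient inequality along a partition and letting the mesh tend to $0$.

Until further notice the driver is a given process $h\in L^2_W(H)$, and we call the resulting problem $P(A,\xi,h)$. For $(p_0,q_0)\in A$, Definition \ref{d2.1} is unchanged if $A,Y,\xi,h$ are replaced by $A(\cdot+p_0)-q_0$, $Y-p_0$, $\xi-p_0$, $h-q_0$. So we assume that $0\in A0$. Then $J_\eps0=A_\eps0=0$.

\bigskip
{\bf A parabolic system}. Let $n\ge1$, $\HH=L^2(\R^n;H)$ and $\VV=H^1(\R^n;H)$. We write $(\cdot,\cdot)$ for the scalar product of $\HH$ and for the duality between $\VV'$ and $\VV$. Fix
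$$
\phi\in C_c^\infty((0,T);L(U,\R^n)),\qquad X(t)=\int_0^t\phi\,dW .
$$
For $\alpha,\gamma\in L(U,\R^n)$ and $v,w\in\VV$ set
$$
b_{\alpha,\gamma}(v,w)=\int_{\R^n}\la\nabla v\,\alpha,\nabla w\,\gamma\ra\,dx,
$$
where $\nabla v(x)\in L(\R^n,H)$. Since $(\partial_iv,\partial_jw)=(\partial_jv,\partial_iw)$, we have
\begin{equation}\label{e3.2}
b_{\alpha,\gamma}=b_{\gamma,\alpha}.
\end{equation}
Let $\Lambda(t)=-\frac12\,{\rm div}(\phi(t)\phi(t)^*\nabla)$, so that $(\Lambda v,w)=\frac12b_{\phi,\phi}(v,w)$.

Let $B$ be maximal monotone with $0\in B0$, let $g\in\VV$, and let $f\in C_c^\infty((0,T)\times\R^n;H)$. A \emph{regular solution} of
\begin{equation}\label{e3.3}
-\partial_tu+\Lambda(t)u+a=f,\qquad a\in Bu\ \mbox{ a.e.},\qquad u(T)=g,
\end{equation}
is a pair $u\in W^{1,\infty}(0,T;\HH)\cap L^\infty(0,T;\VV)$, $a\in L^\infty(0,T;\HH)$ satisfying these relations. Put
$$
[w]^2=\sup_{t\le T}|w(t)|_\HH^2+\int_0^Tb_{\phi,\phi}(w,w)\,dt .
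$$
If $(u,a)$ and $(\bar u,\bar a)$ are regular solutions with the same $f$, possibly for different operators and terminal values, then $w=u-\bar u$ satisfies
\begin{equation}\label{e3.4}
|w(t)|_\HH^2+\int_t^Tb_{\phi,\phi}(w,w)\,ds=|g-\bar g|_\HH^2-2\int_t^T(a-\bar a,w)\,ds .
\end{equation}

\begin{Lemma}\label{l3.1}
Let $g=J_\lambda g_0$, where $\lambda>0$ and $g_0\in C_c^\infty(\R^n;H)$. Then \eqref{e3.3} has a regular solution $(u_\eps,A_\eps u_\eps)$ for $B=A_\eps$ and a regular solution $(u,a)$ for $B=A$, and $[u_\eps-u]\to0$ as $\eps\to0$. The norms of these solutions in the above spaces are bounded by a constant that depends only on $T,\phi,f,g_0$ and $\lambda$.
\end{Lemma}

{\bf Proof}. In this proof $C$ depends only on the quantities just listed.

{\it Step 1: regularity in space}. The operators $P_{t,s}v=\E\,v(\cdot+X(s)-X(t))$, $t\le s$, are contractions of $\HH$, strongly continuous in $(t,s)$. Using $A_\eps=(1-J_\eps)/\eps$, we write the equation as
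$$
u_\eps(t)=e^{-\frac{T-t}\eps}P_{t,T}\,g+\int_t^Te^{-\frac{s-t}\eps}P_{t,s}\Big(f(s)+\frac1\eps J_\eps u_\eps(s)\Big)ds .
$$
Picard iteration gives a unique solution in $C([0,T];\HH)$, for any $g\in\HH$ and $f\in L^1(0,T;\HH)$. Since $J_\eps$ is nonexpansive, Gronwall's lemma shows that the solutions for data $(g,f)$ and $(\bar g,\bar f)$ satisfy
\begin{equation}\label{e3.5}
|u_\eps(t)-\bar u_\eps(t)|_\HH\le|g-\bar g|_\HH+\int_t^T|f-\bar f|_\HH\,ds .
\end{equation}
Apply this to the zero data and to the spatial translates of $(g,f)$. As $J_\lambda$ is nonexpansive and fixes $0$, we get
\begin{equation}\label{e3.6}
\sup_t|u_\eps(t)|_\VV\le C .
\end{equation}
The Fourier symbol of $P_{t,s}$ is $\exp(-\frac12\int_t^s|\phi^*\zeta|_U^2\,dr)$. Hence $\partial_tu_\eps\in L^\infty(0,T;\VV')$ and
\begin{equation}\label{e3.7}
-\partial_tu_\eps+\Lambda(t)u_\eps+A_\eps u_\eps=f\quad\mbox{in }\VV'.
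\end{equation}

{\it Step 2: regularity in time}. Let $\kappa>0$ be so small that $\phi=0$ on $[T-\kappa,T]$. On this interval the constant function $g$ solves the equation with right-hand side $A_\eps g$. Since $A_\lambda g_0\in Ag$ pointwise, we have $|A_\eps g|\le|A_\lambda g_0|\le|g_0|/\lambda$. So \eqref{e3.5} gives
\begin{equation}\label{e3.8}
|u_\eps(T-\kappa)-g|_\HH\le C\kappa .
\end{equation}
For $t\in[0,T-\kappa]$ put
$$
v(t)=u_\eps(t+\kappa),\qquad w=v-u_\eps,\qquad\psi(t)=\phi(t+\kappa)-\phi(t).
$$
By \eqref{e3.2},
$$
\big((\Lambda(t+\kappa)-\Lambda(t))v,w\big)=b_{\psi,\phi}(v,w)+\frac12b_{\psi,\psi}(v,w).
$$
The norm of $\psi(t)$ is at most $C\kappa$, and $v,w$ are bounded in $\VV$ by \eqref{e3.6}. Therefore
$$
|b_{\psi,\phi}(v,w)|\le\frac12b_{\phi,\phi}(w,w)+C\kappa^2,\qquad|b_{\psi,\psi}(v,w)|\le C\kappa^2 .
$$
Subtract \eqref{e3.7} at time $t$ from \eqref{e3.7} at time $t+\kappa$, and pair the result with $w$. The usual chain rule applies, because $w\in L^2(0,T-\kappa;\VV)$ and $\partial_tw\in L^2(0,T-\kappa;\VV')$. The term with $A_\eps$ is nonnegative, and $(\Lambda(t)w,w)$ absorbs $\frac12b_{\phi,\phi}(w,w)$. We obtain
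$$
-\frac d{dt}|w|_\HH^2\le|w|_\HH^2+C\kappa^2 .
$$
Together with \eqref{e3.8} this yields $|w(t)|_\HH\le C\kappa$. Hence $|\partial_tu_\eps|_\HH\le C$ a.e.

{\it Step 3: the bound on $a_\eps=A_\eps u_\eps$}. Since $A_\eps$ is Lipschitz and fixes $0$, we have $a_\eps(t)\in\VV$. For $z\in\R^n$, monotonicity gives
$$
\big(u_\eps(t,\cdot+\kappa z)-u_\eps(t),\;a_\eps(t,\cdot+\kappa z)-a_\eps(t)\big)\ge0 .
$$
Divide by $\kappa^2$ and let $\kappa\to0$. Take $z=\phi(t)e_j$, where $\{e_j\}$ is an orthonormal basis of $U$, and sum over $j$. This gives $(\Lambda(t)u_\eps,a_\eps)\ge0$. Pairing \eqref{e3.7} with $a_\eps$, we conclude that
\begin{equation}\label{e3.9}
|a_\eps|_\HH\le|f|_\HH+|\partial_tu_\eps|_\HH\le C\quad\mbox{a.e.\ in }(0,T).
\end{equation}

{\it Step 4: the limit}. We have $u_\eps=J_\eps u_\eps+\eps a_\eps$ and $a_\eps\in AJ_\eps u_\eps$. So, by \eqref{e3.9},
$$
(a_\eps-a_\delta,u_\eps-u_\delta)\ge(a_\eps-a_\delta,\eps a_\eps-\delta a_\delta)\ge-C(\eps+\delta).
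$$
By \eqref{e3.4}, $[u_\eps-u_\delta]^2\le C(\eps+\delta)$. Thus $u_\eps$ converges in $C([0,T];\HH)$ to a function $u$ with the same bounds, and $[u_\eps-u]\to0$. Moreover $J_\eps u_\eps\to u$ strongly and, along a sequence, $a_\eps\to a$ weakly in $L^2(0,T;\HH)$. Hence $a\in Au$ a.e., and \eqref{e3.7} passes to the limit. $\Box$

\bigskip
{\bf Approximation of the data}. Let $\rho\in C_c^\infty(\R^n)$ be a probability density and set $\rho_t(x)=\rho(x-X(t))$. We measure the distance between the data of the two problems by
$$
\begin{aligned}
\Delta(\xi,h;g,f)={}&\E\int_{\R^n}|\xi-g(x)|^2\rho_T(x)\,dx\\
&+\E\int_0^T\!\!\int_{\R^n}|h(t)-f(t,x)|^2\rho_t(x)\,dx\,dt .
\end{aligned}
$$

\begin{Lemma}\label{l3.2}
Let $\xi$ satisfy \eqref{e1.2}, let $h\in L^2_W(H)$, and let $\theta>0$. One can choose $n,\phi,f,g_0,\lambda$ and $\rho$ as above so that $\Delta(\xi,h;J_\lambda g_0,f)<\theta$.
\end{Lemma}

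{\bf Proof}. Choose a sequence $\phi_i\in C_c^\infty((0,T);U)$ with the following property: whenever $t/T\in(0,1]$ is rational, the $\phi_i$ supported in $(0,t)$ are dense in $L^2(0,t;U)$. Put $X_i(s)=\int_0^s\la\phi_i,dW\ra_U$. For such a $t$, the variables $X_i(T)$ with ${\rm supp}\,\phi_i\subset(0,t)$ generate $\cF_t$ up to null sets. They also satisfy $X_i(s)=X_i(T)$ for $s\ge t$.

Approximate $h$ by adapted step processes with jumps at these times, and apply the martingale convergence theorem to $\xi$ and to the values of the steps. For large $n$ and $X=(X_1,\dots,X_n)$, we find that $\xi$ and $h$ are arbitrarily close in $L^2$ to $g_0(X(T))$ and $f(\cdot,X(\cdot))$, with Borel functions $g_0$ and $f$. Smooth compactly supported functions are dense in $L^2$ of any finite Borel measure on $\R^n$ or on $(0,T)\times\R^n$. So $g_0$ and $f$ can be taken in $C_c^\infty$.

Next,
$$
|J_\lambda g_0(X(T))-\xi|\le|g_0(X(T))-\xi|+|J_\lambda\xi-\xi|,
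$$
and the last term tends to $0$ in $L^2(\Omega)$ as $\lambda\to0$, by \eqref{e1.2}. Finally, $J_\lambda g_0$ and $f$ are Lipschitz, so it suffices to take $\rho$ supported in a small ball around $0$. $\Box$

\bigskip
{\bf Comparison}. For a regular solution we use the jointly measurable version $u(t,x)=g(x)-\int_t^T\partial_su(s,x)\,ds$. For a.e.\ $x$ we then have $u(\cdot,x)\in W^{1,2}(0,T;H)$, $a(\cdot,x)\in L^2(0,T;H)$, and $a(t,x)\in Bu(t,x)$ for a.e.\ $t$.

\begin{Lemma}\label{l3.3}
Let $(Y,Z)$ be a solution of $P(B,\xi,h)$, let $(u,a)$ be a regular solution of \eqref{e3.3}, and put
$$
\Theta(t)=\int_{\R^n}|Y(t)-u(t,x)|^2\rho_t(x)\,dx .
$$
Then, for every stopping time $\tau\le T$,
\begin{equation}\label{e3.10}
\E\,\Theta(\tau)+\E\int_\tau^T\!\!\int_{\R^n}\|Z-\nabla u\,\phi\|^2\rho_t\,dx\,dt\le e^T\Delta(\xi,h;g,f).
\end{equation}
\end{Lemma}

{\bf Proof}. {\it Step 1: moving test points}. Let $p\in W^{1,2}(0,T;H)$ and $q\in L^2(0,T;H)$ be deterministic, with $q(t)\in Bp(t)$ a.e. We claim that
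\begin{equation}\label{e3.11}
d|Y-p|^2=\big(\|Z\|^2+2\la q-p'-h,Y-p\ra\big)dt+2\la Y-p,Z\,dW\ra+dN
\end{equation}
with $N$ continuous and nondecreasing.

Fix $t'<t''$ and divide $[t',t'']$ into $m$ equal intervals $I_k=[t_k,t_{k+1}]$. Choose $s_k\in I_k$ such that $q(s_k)\in Bp(s_k)$ and
$$
\int_{I_k}|q(s)-q(s_k)|^2ds\le\frac1{|I_k|}\int_{I_k}\!\int_{I_k}|q(s)-q(s')|^2ds\,ds' .
$$
The step functions $p^m,q^m$ with values $p(s_k),q(s_k)$ on $I_k$ converge to $p$ uniformly and to $q$ in $L^2$. Use Definition \ref{d2.1} on $I_k$ with the pair $(p(s_k),q(s_k))$ and sum over $k$:
$$
\begin{aligned}
&\sum_k\big(|Y(t_{k+1})-p(s_k)|^2-|Y(t_k)-p(s_k)|^2\big)\\
&\qquad\ge\int_{t'}^{t''}\big(\|Z\|^2+2\la q^m-h,Y-p^m\ra\big)ds+2\int_{t'}^{t''}\la Y-p^m,Z\,dW\ra .
\end{aligned}
$$
The left-hand side equals
$$
|Y(t'')-p(t'')|^2-|Y(t')-p(t')|^2+2\int_{t'}^{t''}\la Y^m-p,p'\ra\,ds,
$$
where $Y^m=Y(t_k)$ on $[t_k,s_k)$ and $Y^m=Y(t_{k+1})$ on $[s_k,t_{k+1})$. As $m\to\infty$, $Y^m\to Y$ uniformly and all terms converge in probability. The claim follows, first for rational times and then by continuity.

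{\it Step 2: doubling of variables}. For a.e.\ $x$ we apply \eqref{e3.11} with $p=u(\cdot,x)$ and $q=a(\cdot,x)$. Write $w=Y-u$. By It\^o's formula,
$$
d\rho_t(x)=-\Lambda(t)\rho_t(x)\,dt-\nabla\rho_t(x)\cdot\phi\,dW .
$$
Apply the product rule to $|w|^2\rho_t(x)$ and drop the nonnegative term $\rho_t\,dN$. The two stochastic integrals are martingales by the Burkholder--Davis--Gundy inequality, because $Y\in\cS$, $Z\in\cZ$ and $p$ is bounded. Taking expectations and then integrating in $x$, we get
\begin{equation}\label{e3.12}
\E\,\Theta(T)-\E\,\Theta(\tau)\ge\E\int_\tau^T\!\!\int_{\R^n}G\,dx\,dt,
\end{equation}
where
$$
G=\big(\|Z\|^2+2\la a-\partial_tu-h,w\ra\big)\rho_t-|w|^2\Lambda\rho_t-2\la w,Z\phi^*\nabla\rho_t\ra .
$$
Each term of $G$ is integrable on $\Omega\times(0,T)\times\R^n$, which justifies the use of Fubini's theorem.

Fix $(\omega,t)$ with $u(t)\in\VV$ and $\Lambda u(t)=f+\partial_tu-a\in\HH$. Since $Y$ and $Z$ do not depend on $x$, we have $\nabla w=-\nabla u$. Integration by parts gives
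$$
-2\int\la w,Z\phi^*\nabla\rho_t\ra\,dx=-2\int\la\nabla u\,\phi,Z\ra\rho_t\,dx
$$
and
$$
\begin{aligned}
-\int|w|^2\Lambda\rho_t\,dx&=\int\la w,\nabla u\,\phi\phi^*\nabla\rho_t\ra\,dx\\
&=\int\big(2\la\Lambda u,w\ra+\|\nabla u\,\phi\|^2\big)\rho_t\,dx .
\end{aligned}
$$
The last equality is the identity $2(\Lambda u,\rho_tw)=b_{\phi,\phi}(u,\rho_tw)$, valid since $\rho_tw\in\VV$. By \eqref{e3.3} it follows that
$$
\int G\,dx=\int\big(\|Z-\nabla u\,\phi\|^2+2\la f-h,w\ra\big)\rho_t\,dx .
$$
So, by \eqref{e3.12}, the left-hand side of \eqref{e3.10} is at most $\Delta+\E\int_\tau^T\Theta\,dt$, where $\Delta=\Delta(\xi,h;g,f)$. For deterministic $\tau$, Gronwall's lemma gives $\E\,\Theta(t)\le e^{T-t}\Delta$. Inserting this in the bound for general $\tau$ proves \eqref{e3.10}. $\Box$

\bigskip
We shall use the lemma in the following form. Let $(Y,Z)$ and $(\bar Y,\bar Z)$ solve $P(B,\xi,h)$ and $P(\bar B,\bar\xi,\bar h)$. Let $u$ and $\bar u$ be regular solutions for $(B,g,f)$ and $(\bar B,\bar g,f)$. Insert $u$ and $\bar u$ between $Y$ and $\bar Y$, do the same for $Z$ and $\bar Z$, and average against $\rho_t$. This gives
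\begin{equation}\label{e3.13}
\begin{split}
&\sup_\tau\E|Y(\tau)-\bar Y(\tau)|^2+\E\int_0^T\|Z-\bar Z\|^2dt\\
&\qquad\le6e^T\big(\Delta(\xi,h;g,f)+\Delta(\bar\xi,\bar h;\bar g,f)\big)+3|\rho|_\infty[u-\bar u]^2,
\end{split}
\end{equation}
the supremum being over stopping times $\tau\le T$. If the left-hand side tends to $0$, then $\sup_t|Y-\bar Y|\to0$ in probability, as one sees by using first hitting times.

\bigskip
{\bf Existence and uniqueness for a given driver}. Fix $\theta>0$, make the choices of Lemma \ref{l3.2}, and let $u_\eps,u$ be given by Lemma \ref{l3.1}.

If two pairs solve $P(A,\xi,h)$, apply \eqref{e3.13} with $\bar u=u$. The right-hand side is at most $12e^T\theta$. Since $\theta$ is arbitrary, the two pairs coincide.

Now let $(Y_\eps,Z_\eps)$ be the strong solution of $P(A_\eps,\xi,h)$. We have $\la A_\eps y,y\ra\ge0$, so \eqref{e3.1} with $\Phi(y)=(1+|y|^2)^{1/2}$ gives
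\begin{equation}\label{e3.14}
|Y_\eps(t)|\le\E[\Xi\,|\,\cF_t],\qquad\Xi=1+|\xi|+\int_0^T|h|\,dt\in L^2(\Omega).
\end{equation}
Apply \eqref{e3.13} to $(Y_\eps,Z_\eps)$ and $(Y_\delta,Z_\delta)$, with the regular solutions $u_\eps$ and $u_\delta$. As $\eps,\delta\to0$, the upper limit of the left-hand side is at most $12e^T\theta$, and hence is $0$. Thus $Z_\eps$ is Cauchy in $\cZ$ and $Y_\eps$ is Cauchy for uniform convergence in probability. By \eqref{e3.14} and Doob's inequality, $\sup_t|Y_\eps|$ is dominated by a square integrable variable. Therefore
$$
(Y_\eps,Z_\eps)\to(Y,Z)\quad\mbox{in }\cS\times\cZ,
$$
and the limit also satisfies \eqref{e3.14}.

Let $(p,q)\in A$. The process \eqref{e2.2} built from $(Y_\eps,Z_\eps)$, the driver $h$ and the pair $(p+\eps q,q)\in A_\eps$ is nondecreasing. For each $t$ it converges in $L^1(\Omega)$ to $N^{p,q}(t)$. So $(Y,Z)$ solves $P(A,\xi,h)$.

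It\^o's formula for $|Y_\eps|^2$ and \eqref{e3.14} yield
\begin{equation}\label{e3.15}
\sup_\eps\,\E\int_0^T\big(\la A_\eps Y_\eps,J_\eps Y_\eps\ra+\eps|A_\eps Y_\eps|^2\big)dt<\infty,
\end{equation}
where both terms are nonnegative. In particular $Y_\eps-J_\eps Y_\eps\to0$ in $L^2_W(H)$. By continuity, $Y(t)\in\overline{D(A)}$ for all $t$.

We also record the dependence on the data. For $\beta>1$ put
$$
\|(Y,Z)\|_\beta^2=\E\int_0^Te^{\beta t}\big(|Y|^2+\|Z\|^2\big)dt .
$$
The solutions of $P(A,\xi,h)$ and $P(A,\bar\xi,\bar h)$ satisfy
\begin{equation}\label{e3.16}
\|(Y-\bar Y,Z-\bar Z)\|_\beta^2\le e^{\beta T}\E|\xi-\bar\xi|^2+\frac1{\beta-1}\,\E\int_0^Te^{\beta t}|h-\bar h|^2dt
\end{equation}
and
\begin{equation}\label{e3.17}
\begin{split}
&\E\sup_t|Y-\bar Y|^2+\E\int_0^T\|Z-\bar Z\|^2dt\\
&\qquad\le C_T\Big(\E|\xi-\bar\xi|^2+\E\int_0^T|h-\bar h|^2dt\Big),
\end{split}
\end{equation}
where $C_T$ depends only on $T$. For $A_\eps$ these follow from It\^o's formula for $e^{\beta t}|Y_\eps-\bar Y_\eps|^2$, monotonicity and the Burkholder--Davis--Gundy inequality. They pass to the limit as $\eps\to0$.

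\bigskip
{\bf Dependence on the operator}. Let $A^k$ and $\xi_k$ be as in (i), and let $h_k\to h$ in $L^2_W(H)$. We show that the solutions $(Y^k,Z^k)$ of $P(A^k,\xi_k,h_k)$ converge to $(Y,Z)$ in $\cS\times\cZ$. After translating by pairs $(p_k,q_k)\in A^k$ that tend to $(0,0)$, we may assume that $0\in A^k0$.

Keep the choices made above for a given $\theta$. Let $J^k_\lambda$ be the resolvent of $A^k$, and let $(u_k,a_k)$ be the regular solution of Lemma \ref{l3.1} for $A^k$ and $g_k=J^k_\lambda g_0$. These solutions are bounded uniformly in $k$. Define
$$
\tilde u_k=J^k_1(u+a),\qquad\tilde a_k=u+a-\tilde u_k\in A^k\tilde u_k .
$$
By dominated convergence, $g_k\to g$ in $\HH$, and $\tilde u_k\to u$, $\tilde a_k\to a$ in $L^2(0,T;\HH)$. The monotonicity of $A^k$ gives
$$
(a_k-a,u_k-u)\ge(a_k-\tilde a_k,\tilde u_k-u)+(\tilde a_k-a,u_k-u),
$$
and the right-hand side tends to $0$ in $L^1(0,T)$. Hence $[u_k-u]\to0$ by \eqref{e3.4}.

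Also $\Delta(\xi_k,h_k;g_k,f)\to\Delta(\xi,h;g,f)<\theta$. Since $\theta$ is arbitrary, \eqref{e3.13} shows that $Z^k\to Z$ in $\cZ$ and that $Y^k\to Y$ uniformly in probability. The variables $\Xi$ in \eqref{e3.14} that correspond to $(\xi_k,h_k)$ converge in $L^2(\Omega)$. By Doob's inequality, $\sup_t|Y^k|^2$ is uniformly integrable. So $Y^k\to Y$ in $\cS$.

\bigskip
{\bf The general driver}. The results just proved for a given driver are invariant under translation, so they hold for every maximal monotone $A$. For $(y,z)\in L^2_W(H)\times\cZ$ let $\Gamma(y,z)$ be the solution of $P(A,\xi,F(\cdot,y,z))$. The solutions of \eqref{e1.1} are exactly the fixed points of $\Gamma$. With $\beta=1+4L^2$, estimates \eqref{e1.3} and \eqref{e3.16} show that $\Gamma$ is a contraction of ratio $1/2$ for $\|\cdot\|_\beta$. This proves existence and uniqueness.

Let $\Gamma_k$ be the same map for $(A^k,\xi_k)$, with fixed point $(Y^k,Z^k)$. By the preceding part, $\Gamma_k(Y,Z)\to(Y,Z)$ in $\cS\times\cZ$. Hence
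$$
\|(Y^k,Z^k)-(Y,Z)\|_\beta\le2\,\|\Gamma_k(Y,Z)-(Y,Z)\|_\beta\to0 .
$$
By \eqref{e3.17}, $\Gamma_k(Y^k,Z^k)-\Gamma_k(Y,Z)\to0$ in $\cS\times\cZ$. Thus $(Y^k,Z^k)\to(Y,Z)$ in $\cS\times\cZ$. This proves (i), equation \eqref{e1.4} being the case $A^k=A_{\eps_k}$.

For the rest of the proof we put $h=F(\cdot,Y,Z)$ and assume again that $0\in A0$.

\bigskip
{\bf Approximation by strong solutions}. Fix $\theta>0$ and take $(u,a)$ from Lemmas \ref{l3.2} and \ref{l3.1}. Mollify $u$ in the space variable and apply It\^o's formula along $x+X(t)$. For every $v\in L^2(0,T;\HH)$,
\begin{equation}\label{e3.18}
\int_{\R^n}\E\int_0^T|v(t,x+X(t))|^2dt\,dx=\int_0^T|v(t)|_\HH^2\,dt,
\end{equation}
and the same holds for $L_2(U,H)$-valued functions. So the mollification can be removed in $L^2(\Omega\times\R^n;H)$. We find that, for each $t$ and a.e.\ $(\omega,x)$,
$$
\begin{aligned}
u(t,x+X(t))=u(0,x)&+\int_0^t(a-f)(s,x+X(s))\,ds\\
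&+\int_0^t\nabla u(s,x+X(s))\phi(s)\,dW(s).
\end{aligned}
$$
By \eqref{e3.18} and Fubini's theorem, for a.e.\ $x$ the right-hand side defines a strong solution with terminal value $g(x+X(T))$, driver $f(\cdot,x+X)$ and $\eta=a(\cdot,x+X)\in L^2_W(H)$.

The average of
$$
\E|\xi-g(x+X(T))|^2+\E\int_0^T|h(t)-f(t,x+X(t))|^2dt
$$
with respect to $\rho(x)\,dx$ equals $\Delta(\xi,h;g,f)<\theta$. So we can choose such an $x$ for which this quantity is less than $\theta$. Now \eqref{e3.17} proves (ii).

\bigskip
{\bf Absolute continuity}. We first prove (iii) when the convex hull of $D(A)$ has an interior point in $H$. In this case $D(A)$ has an interior point near which $A$ is bounded \cite[Proposition 2.9]{Br}. After a translation, $0\in A0$, the closed ball of some radius $r>0$ about $0$ lies in $D(A)$, and $A$ is bounded by a constant $c$ on this ball. Testing monotonicity against the points of the ball gives
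$$
r|q|\le\la q,p\ra+c(|p|+r),\quad(p,q)\in A .
$$
By \eqref{e3.14} and \eqref{e3.15}, $\E\int_0^T|A_\eps Y_\eps|\,dt$ is therefore bounded. The processes $\int_0^tA_\eps Y_\eps\,ds$ converge in $\cS$ to
$$
K(t)=Y(t)-Y(0)+\int_0^th\,ds-\int_0^tZ\,dW .
$$
By Fatou's lemma, the continuous adapted process $K$ has integrable total variation. It\^o's formula now turns Definition \ref{d2.1} into the inequality between measures
\begin{equation}\label{e3.19}
\la Y-p,\,dK-q\,dt\ra\ge0,\quad(p,q)\in A .
\end{equation}

Write the Lebesgue decomposition of $K$ as
$$
dK=\eta\,dt+\nu\,d\sigma,\qquad|\nu|=1,\quad d\sigma\perp dt .
$$
Here $\eta$ is the left derivative of $K$ (set equal to $0$ where it does not exist), so it is progressively measurable. The process $\sigma$ is the variation of $K-\int_0^\cdot\eta\,ds$, so it is continuous and adapted. Both $\int_0^T|\eta|\,dt$ and $\sigma(T)$ are integrable.

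Apply \eqref{e3.19} to a countable dense subset of $A$, and separate the absolutely continuous and singular parts. The first part gives $\eta\in AY$ a.e., by maximality. With $Q=\overline{D(A)}$, the second part gives, almost surely,
\begin{equation}\label{e3.20}
\la Y-p,\nu\ra\ge0\quad\mbox{for all }p\in Q,\quad d\sigma\mbox{-a.e.}
\end{equation}

It remains to show that $\sigma=0$. For $0<\theta<1$ let $\pi_\theta$ be the projection onto the closed convex set $(1-\theta)Q$, and consider the convex Lyapunov function
$$
\Phi_\theta(y)=\frac1{2\theta}|y-\pi_\theta y|^2,\qquad D\Phi_\theta(y)=\frac1\theta(y-\pi_\theta y).
$$
For $y\in Q$ we have $|y-\pi_\theta y|\le\theta|y|$. Hence
$$
0\le\Phi_\theta(y)\le\frac\theta2|y|^2,\qquad|D\Phi_\theta(y)|\le|y|,\qquad y\in Q .
$$
Since $r\nu\in Q$, the point $p=\pi_\theta Y+\theta r\nu$ belongs to $Q$. Inserting it in \eqref{e3.20}, we get
$$
\la D\Phi_\theta(Y),\nu\ra\ge r\quad d\sigma\mbox{-a.e.}
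$$

Let $R>|Y(0)|$ and $\tau=\inf\{t:|Y(t)|\ge R\}\wedge T$. Put
$$
S(t)=R\int_0^{t\wedge\tau}(|\eta|+|h|)\,ds-r\,\sigma(t\wedge\tau).
$$
Apply \eqref{e3.1} to $\Phi_\theta$ between the times $s\wedge\tau$ and $t\wedge\tau$, and take conditional expectations. The three estimates above give
$$
\E[S(t)-S(s)\,|\,\cF_s]\ge-\frac{\theta R^2}2,\quad s\le t .
$$
Letting $\theta\to0$, we see that $S$ is a submartingale. It is also continuous and of integrable variation. The martingale in its Doob--Meyer decomposition is thus predictable and of finite variation, hence constant. So $S$ is nondecreasing, that is,
$$
r\,d\sigma\le R(|\eta|+|h|)\,dt\quad\mbox{on }[0,\tau].
$$
As $d\sigma$ is singular, $\sigma(\tau)=0$. Letting $R\to\infty$ gives $\sigma=0$, and \eqref{e2.1} holds.

In the general case of (iii), let $H_0$ be the closed linear span of $D(A)$ and let $\Pi$ be the orthogonal projection onto $H_0$. By maximality, $Ap+H_0^\perp=Ap$ for $p\in D(A)$. Hence the monotone operator $\tilde A=A\cap(H_0\times H_0)$ has the same domain as $A$. It is maximal monotone in $H_0$: if $x\in H_0$ and $x=p+q$ with $(p,q)\in A$, then $q\in H_0$.

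The case already treated gives a strong solution of $P(\tilde A,\xi,\Pi h)$ in $H_0$, with an integrable selection $\tilde\eta$. The same pair is a strong solution of $P(A,\xi,h)$, with $\eta=\tilde\eta+(1-\Pi)h$. By uniqueness it equals $(Y,Z)$. $\Box$

\section{Concluding remarks}

1) The hypothesis in (iii) cannot simply be dropped. Let $A$ be linear, unbounded and skew-adjoint, let $F=0$, and let $\xi\in H\setminus D(A)$ be deterministic. The solution is $Y(t)=e^{(t-T)A}\xi$, $Z=0$, and $Y$ never enters $D(A)$.

The integrability of $\eta$ in (iii) cannot be raised to any power $\gamma>1$. Take $H=\R$, $Ap=-e^{1/p}$ for $p>0$, $F=0$ and $\xi=0$. Then $-Y'=e^{1/Y}$, and
$$
\int_0^T|\eta|^\gamma dt=\int_0^{Y(0)}e^{(\gamma-1)/p}\,dp=\infty .
$$

2) The positivity argument of \cite{BDR} has a backward analogue. Let $M\subset H$ be closed and convex, with projection $\pi$. Assume that $J_\eps M\subset M$ for all $\eps>0$, that $\xi\in M$, and that $\la y-\pi y,F(t,y,z)\ra\le c|y-\pi y|^2$. Then $Y(t)\in M$ for all $t$.

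Indeed, $\Phi(y)=\frac12|y-\pi y|^2$ satisfies $\Phi(J_\eps y)\le\frac12|J_\eps y-J_\eps\pi y|^2\le\Phi(y)$. By convexity, $\la D\Phi(y),A_\eps y\ra\ge0$. So \eqref{e3.1} and Gronwall's lemma give $\Phi(Y_\eps)=0$, and we conclude by (i).

3) The Brownian filtration is used essentially in Lemma \ref{l3.2}, and the proof also uses that $A$ depends neither on $t$ nor on $\omega$. We make no claim for general filtrations, or for random or time-dependent operators.

\end{document}
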